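\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[ruled]{algorithm2e}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\op}[2]{|#1\rangle\langle #2|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\hs}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tb}{\overline{\mathcal{T}}}
\newcommand{\Pot}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mon}{\mathbf{m}}

\begin{document}

\title{Fair Termination of Concurrent Quantum Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the problem, raised by Li, Yu and Ying, of checking whether a finite-dimensional concurrent quantum program terminates with probability 1 under all fair schedules. The problem is decidable without fairness, and its probabilistic counterpart is decidable by a theorem of Hart, Sharir and Pnueli. We prove that it is $\Sigma^0_1$-complete for two processes and $\Sigma^0_2$-complete for three or more. The lower bounds hold for unitary processes with rational entries and a pure input, where the scheduler knows the state exactly. They also hold under the promise that the worst-case termination probability is 0 or 1. For three processes the dimension can be fixed.

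Decidability is restored when the scheduler is itself quantum, and may run processes in superposition between the steps by which it demonstrates fairness. The worst-case termination probability is then a computable algebraic number. Termination is equivalent to the existence of one ranking observable per process, which is a single semidefinite feasibility problem. On probabilistic programs these schedulers have the same power as those of Hart, Sharir and Pnueli, so this result is a quantum extension of their decidability theorem.
\end{abstract}

\section{Introduction}

A concurrent program is usually required to terminate only under fair schedules, in which every process runs infinitely often. For finite-state probabilistic programs, Hart, Sharir and Pnueli~\cite{HSP83} showed that termination with probability 1 under all fair schedulers is decidable from the transition graph. Li, Yu and Ying~\cite{LYY14} introduced a quantum version of this model, in which finitely many super-operators act on a common Hilbert space. They decided termination under \emph{all} schedules, and proposed the extension to fair schedules as the next problem.

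Yu and Ying~\cite{YY12} solved the fair problem for a stronger notion of termination, which asks that the probability of still running be exactly zero after finitely many steps. Later work has treated reachability in quantum Markov decision processes~\cite{BBA14,YY18}, the synthesis of schedulers~\cite{FJX24}, and the synthesis of ranking supermartingales by semidefinite programming~\cite{LY18}. To our knowledge, the question of fair termination with probability 1 has remained open.

For arbitrary super-operators one should expect some undecidability. A schedule does not see the outcomes of random choices, so the model contains probabilistic automata. Their value 1 problem is undecidable~\cite{GO10}, and their B\"uchi emptiness problem is undecidable~\cite{BBG08} and in fact $\Sigma^0_2$-complete~\cite{CSV11}. That obstacle is classical, and it disappears when the scheduler sees the state, as it does in~\cite{HSP83}. The test case for a quantum theory is therefore a program with unitary processes and a pure input, such as a collection of quantum walks, in which nothing is hidden from the scheduler. Here the evidence is mixed. For unitary automata that are measured once, strict threshold problems and cutpoint isolation are decidable~\cite{BJKP05,DJK05}. With a measurement after each letter, threshold problems are undecidable~\cite{Je02}. On the other hand, the best-case termination probability of a unitary program can be computed~\cite{YY18}.

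This paper gives two answers to the question of~\cite{LYY14}.
\begin{itemize}
\item \emph{For ordinary schedules there is no algorithm, even in the unitary case.} Fair termination is $\Sigma^0_1$-complete for two processes and $\Sigma^0_2$-complete for three or more (Theorems~\ref{thm:three} and~\ref{thm:two}). With three processes, neither termination nor nontermination has a sound and complete effective proof system.
\item \emph{For quantum schedulers there is an algorithm, for all programs.} The worst-case termination probability is computable (Theorem~\ref{thm:value}), and ranking observables are sound and complete for fair termination (Theorem~\ref{thm:rank}). This identifies exactly what these semidefinite certificates prove.
\end{itemize}

The paper proceeds as follows. Sec.~\ref{Pre} fixes notation, and Sec.~\ref{Mod} recalls the model and shows on a quantum walk why the method of~\cite{LYY14} does not extend. Sec.~\ref{ZO} proves a zero-one law under fairness and derives the upper bounds. Sec.~\ref{Und} proves the lower bounds. The idea is that an unbounded wait lets a scheduler approximate any rotation of a plane, and a scheduler that knows the state can choose the angle so as to carry out a nonlinear operation. We combine this with two known techniques: amplification by repeated trials, as in~\cite{GO10}, and affine encodings of Turing machines, as in~\cite{BBK01}. Sec.~\ref{QS} introduces quantum schedulers and determines their power. It uses two tools from quantum query complexity, the description of strategies by reduced states~\cite{BSS03} and the catalyst argument of Belovs and Yolcu~\cite{BY23,Yo22}. Quantum policies have also been studied for discounted costs in~\cite{SSY24}. Sec.~\ref{Alg} presents the algorithm, and Sec.~\ref{Con} concludes.

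\section{Preliminaries and Notations}\label{Pre}

\subsection{Quantum states and operations}

The state space $\hs$ has finite dimension $d$. A \emph{state} is a positive semidefinite operator, and it is \emph{normalized} if its trace is 1. We write $\psi$ for $\op{\psi}{\psi}$, and $\sigma\le\tau$ if $\tau-\sigma$ is positive semidefinite. A Hermitian operator is \emph{on} a subspace $X$ if its support lies in $X$, and $I_X$ is the projection onto $X$. If $\sigma$ and $\tau$ are states with $\supp\sigma\subseteq\supp\tau$, then $\sigma\le\lambda\tau$ for some $\lambda>0$.

A \emph{super-operator} is a completely positive trace-preserving map. A completely positive map that does not increase the trace does not increase the trace norm $\|\cdot\|_1$ either. A \emph{contraction} is a matrix of operator norm at most 1.

\subsection{Results from computability theory}

The class $\Sigma^0_1$ consists of the recursively enumerable sets, and $\Sigma^0_2$ of the sets defined by a decidable predicate under a prefix $\exists\forall$. Completeness refers to many-one reductions. Besides Tarski's decision procedure for the real field, we use three results.
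\begin{enumerate}
\item[(F1)] There is an integer polynomial $p(a,n,y_1,\dots,y_r)$ such that
$$W_a=\{n\in\N: p(a,n,y)=0\text{ for some }y\in\N^r\}$$
is the $a$th recursively enumerable set~\cite{Ma93}. The set $\{a: W_a\text{ is finite}\}$ is $\Sigma^0_2$-complete~\cite{So87}.
\item[(F2)] A deterministic one-tape Turing machine is \emph{mortal} if it halts from every state and every two-way infinite tape content. The halting problem reduces to mortality~\cite{Ho66}, so mortality is $\Sigma^0_1$-hard.
\item[(F3)] The closure of the set of positive powers of a unitary matrix with algebraic entries is a compact group and a real algebraic set. Equations for it can be computed~\cite{DJK05}.
\end{enumerate}

\section{A Model of Concurrent Quantum Programs}\label{Mod}

\subsection{Basic Definitions}

\begin{definition}[\cite{LYY14,YY12}]
A program $\mathcal{P}$ with $m$ processes consists of super-operators $\E_1,\dots,\E_m$ and a measurement $\{M_0,M_1\}$ on $\hs$. It is unitary if $M_0,M_1$ are projections and each $\E_k$ is conjugation by a unitary $U_k$.
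\end{definition}

Each step begins with the measurement. Outcome 0 stops the program, and after outcome 1 the scheduled process acts. The part of the state that survives a step of process $k$ is
$$\T_k(\sigma)=\E_k(M_1\sigma M_1^\dagger).$$
We also let $\T_0$ be the identity map. For a finite word $f=s_1\cdots s_n$, called a \emph{fragment}, put $\T_f=\T_{s_n}\circ\cdots\circ\T_{s_1}$. A \emph{schedule} is an infinite word $s$ over $\{1,\dots,m\}$, and it is \emph{fair} if it contains every letter infinitely often. A \emph{round} is a fragment over $\{1,\dots,m\}$ that contains every letter.

\begin{definition}
The nontermination probability of an input $\rho$ under $s$, and its worst case over fair schedules, are
$$q_s(\rho)=\lim_{n\to\infty}\tr\T_{s_1\cdots s_n}(\rho),\qquad q(\rho)=\sup\{q_s(\rho): s\text{ is fair}\}.$$
The fair termination problem asks, given $\mathcal{P}$ and a normalized $\rho$, whether $q(\rho)=0$.
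\end{definition}

In algorithmic statements, the input state, the measurement and the Kraus operators of the processes have entries in $\mathbb{Q}(i)$.

A subspace $X$ is \emph{invariant} if each $\T_k$ maps states on $X$ to states on $X$. The \emph{reachable space} $R(\sigma)$ is the least invariant subspace containing $\supp\sigma$. As in~\cite{LYY14}, it can be found by averaging the processes:
\begin{equation}\label{eq:reach}
R(\sigma)=\supp\Tb^{\,d}(\sigma),\qquad \Tb=\frac{1}{m+1}\sum_{k=0}^m\T_k .
\end{equation}
Indeed, the supports of the iterates increase until two consecutive ones agree, and at that point they are invariant.

\subsection{An Example: Quantum Walks}\label{sub:walk}

Throughout the paper, $\theta=\arccos(3/5)$. The ratio $\theta/\pi$ is irrational, because $(3+4i)/5$ is not an algebraic integer and hence not a root of unity.

Consider two walks on the vertices $0,1,2$, with $M_0=\op{2}{2}$ and $M_1=I-M_0$. Let $U_1$ rotate the plane of $\ket{0}$ and $\ket{1}$ by $\theta$ and fix $\ket{2}$. Let $U_2\ket{j}=\ket{j+1\bmod 3}$. For $s=1^{n_1}2\,1^{n_2}2\cdots$ we have
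$$q_s(\op{1}{1})=\prod_{j\ge1}\sin^2(n_j\theta).$$
No factor equals 1, but the factors can be made arbitrarily close to 1. So the program terminates under every fair schedule with bounded $n_j$, and no state survives with probability exactly 1 under any fair schedule. Nevertheless $q(\op{1}{1})=1$.

The algorithm of~\cite{LYY14} looks for states that survive with probability exactly 1. Under fairness such states need not exist, and approximate behavior has to be taken into account.

\section{Recurrent States and a Zero-One Law}\label{ZO}

Fix a normalized input $\rho$ and put $X=R(\rho)$. For a fragment $f$, let $\nu(f)$ be the maximum of $\tr\T_f(\sigma)$ over normalized states $\sigma$ on $X$. Since $X$ is invariant, $\nu(fg)\le\nu(f)\nu(g)$. Let $\nu_n$ be the supremum of $\nu(f)$ over all concatenations $f$ of $n$ rounds.

\begin{theorem}[Zero-One Law]\label{thm:zo}
The following are equivalent:
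\begin{enumerate}
\item $q(\rho)>0$;
\item $\nu_n=1$ for all $n\ge1$;
\item some normalized $\sigma$ on $X$ is recurrent, in the sense that the infimum of $\|\T_g(\sigma)-\sigma\|_1$ over all rounds $g$ is $0$;
\item $q(\sigma)=1$ for some normalized $\sigma$ on $X$;
\item $q(\sigma)>0$ for some normalized $\sigma$ on $X$.
\end{enumerate}
\end{theorem}

\textit{Proof:} $1\Rightarrow2$. A fair schedule is an infinite concatenation of rounds, so $q(\rho)\le\nu_n^j$ for all $n$ and $j$.

$2\Rightarrow3$. Let $\varepsilon>0$. By compactness there is an $n$ such that, among any $n+1$ states of trace at most 1, two are within distance $\varepsilon$. Choose rounds $g_1,\dots,g_n$ and a normalized $\tau$ on $X$ with $\tr\T_{g_1\cdots g_n}(\tau)\ge1/2$. Two of the states $\T_{g_1\cdots g_j}(\tau)$, $0\le j\le n$, are within distance $\varepsilon$. Normalizing the earlier one gives a state $\sigma_\varepsilon$ and a round $g$ with $\|\T_g(\sigma_\varepsilon)-\sigma_\varepsilon\|_1\le2\varepsilon$. For any $\sigma$,
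$$\|\T_g(\sigma)-\sigma\|_1\le2\varepsilon+2\|\sigma-\sigma_\varepsilon\|_1 .$$
Hence an accumulation point of the $\sigma_\varepsilon$ as $\varepsilon\to0$ is recurrent.

$3\Rightarrow4$. Choose rounds $g_j$ with $\|\T_{g_j}(\sigma)-\sigma\|_1\le\varepsilon2^{-j}$. The errors add, so $\|\T_{g_1\cdots g_j}(\sigma)-\sigma\|_1\le\varepsilon$ for all $j$. The fair schedule $s=g_1g_2\cdots$ has $q_s(\sigma)\ge1-\varepsilon$.

$4\Rightarrow5$ is immediate.

$5\Rightarrow1$. Let $q_s(\sigma)>0$ with $s$ fair. By Eq.~(\ref{eq:reach}), $\sigma$ is bounded above by a positive combination of finitely many states $\T_f(\rho)$. Since $q_s$ is additive and monotone, $q_{fs}(\rho)=q_s(\T_f(\rho))>0$ for one of these $f$. The schedule $fs$ is fair. $\Box$

\begin{lemma}\label{lem:upper}
Fair termination is in $\Sigma^0_2$. For $m=2$ it is in $\Sigma^0_1$.
\end{lemma}

\textit{Proof:} By Theorem~\ref{thm:zo}, $q(\rho)=0$ iff there are $n,j\ge1$ such that $\nu(f)\le1-1/j$ for every concatenation $f$ of $n$ rounds. This inequality is decidable, since $\nu(f)$ is the largest eigenvalue of a computable Hermitian matrix over $\mathbb{Q}(i)$. This proves the first claim.

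For $m=2$, let $\mu_n\le\nu_n$ be the supremum of $\nu(1^{a_1}2^{b_1}\cdots1^{a_n}2^{b_n})$ over positive exponents. After a finite prefix, every fair schedule is a concatenation of such fragments. Thus $q(\rho)=0$ iff $\mu_n<1$ for some $n$, and it suffices to compute $\mu_n$ to any given precision.

Let $T$ be the matrix of $\T_1$ or of $\T_2$. Its powers are bounded, so its Jordan form gives $T^a=A^a+B^a$ for $a\ge1$. Here $A$ is similar to the direct sum of a unitary matrix and a zero matrix, $B$ has spectral radius below 1, and both are computable. Given $\varepsilon$, compute $L$ with $\|B^a\|\le\varepsilon$ for all $a\ge L$. The powers $A^a$ with $a\ge L$ are dense in the compact group generated by $A$. By (F3) and Tarski's procedure, we can find $L'$ such that those with $L\le a\le L'$ form an $\varepsilon$-net of this group. Every positive power of $T$ is then within $3\varepsilon$ of one with exponent at most $L'$. Since $\nu$ is Lipschitz in each of the $2n$ factors, with a computable constant, a finite maximum approximates $\mu_n$. $\Box$

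\section{Undecidability of Fair Termination}\label{Und}

\subsection{Rotation Machines}

We first replace unitary programs by a model that is easier to program. All matrices in this section are real.

\begin{lemma}\label{lem:dilate}
Let $A$ be a rational contraction with $n$ columns. One can compute a rational $4n\times n$ matrix $K$ with $A^TA+K^TK=I$. If $A$ is square, one can compute a rational orthogonal matrix of size $5n$ with upper left block $A$.
\end{lemma}

\textit{Proof:} Symmetric Gaussian elimination gives $I-A^TA=\sum_{i=1}^nc_iv_iv_i^T$ with rational $c_i\ge0$ and rational vectors $v_i$. Writing each $c_i$ as a sum of four rational squares yields $K$.

If $A$ is square, the columns $w_1,\dots,w_n$ of $\binom{A}{K}$ are orthonormal vectors in $\mathbb{Q}^{5n}$. Suppose a rational orthogonal matrix $U$ sends $e_j$ to $w_j$ for $j<i$, and $Ue_i\ne w_i$. The reflection in the hyperplane $(Ue_i-w_i)^\perp$ is rational, fixes $w_1,\dots,w_{i-1}$, and sends $Ue_i$ to $w_i$. Induction on $i$ completes the proof. $\Box$

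\begin{definition}
A rotation machine on $\R^n$ is a finite directed multigraph with a coordinate plane for each vertex and a rational contraction $B_e$ for each edge $e$. It has an initial vertex $v_0$ and a rational unit vector $x_0$. It may also have a rational contraction $C$, called its commit operator.

A run starts from $(v_0,x_0)$ and makes infinitely many moves. A move does one of the following:
\begin{enumerate}
\item it rotates the vector by an arbitrary real angle in the plane of the current vertex;
\item it follows an outgoing edge $e$ and applies $B_e$;
\item it applies $C$, if $C$ is present.
\end{enumerate}
The run is fair if it follows infinitely many edges and, when $C$ is present, applies $C$ infinitely often. Its value is the limit of the squared norm of the vector.
\end{definition}

\begin{lemma}\label{lem:compile}
From a rotation machine one can compute a unitary program with rational entries and a pure input $\rho$, such that $q(\rho)$ is the supremum of the values of fair runs (or $0$ if there are none). The program has three processes if $C$ is present, and two otherwise. Its dimension depends only on $n$ and the numbers of vertices and edges.
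\end{lemma}

\textit{Proof:} Let $Q$ be the vertex set, and number the edges by the residues modulo $h$. Write $G_v$ for the rotation by $\theta$ in the plane of $v$, and $e^-,e^+$ for the source and target of $e$. On $\R^n\otimes\R^Q\otimes\R^h$ define the contractions
\begin{align*}
A_1&=\sum_vG_v\otimes\op{v}{v}\otimes\sum_e\op{e+1}{e},\\
A_2&=\sum_eB_e\otimes\op{e^+}{e^-}\otimes\op{e}{e},\\
A_3&=C\otimes I\otimes I,
\end{align*}
omitting $A_3$ if there is no $C$. (Selecting a matrix by a cyclic shift is a standard device; see~\cite{BJKP05}.) By Lemma~\ref{lem:dilate}, choose rational orthogonal matrices $U_k$ with upper left blocks $A_k$. Let $M_1$ project onto the coordinates of that block, and take the input vector $\xi=x_0\otimes\ket{v_0}\otimes\ket{0}$. Then
$$q_s(\rho)=\lim_{j\to\infty}\|A_{s_j}\cdots A_{s_1}\xi\|^2 .$$

The vector $A_{s_j}\cdots A_{s_1}\xi$ always has the form $x\otimes\ket{v}\otimes\ket{e}$. Applying $A_2$ when $e^-\neq v$ makes it zero. Every other step is a move of the machine. So a fair schedule either has $q_s(\rho)=0$ or describes a fair run of value $q_s(\rho)$.

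Conversely, take a fair run and $\varepsilon>0$. Insert a rotation by the angle 0 just before each edge move. Since $h\theta/\pi$ is irrational, every rotation at $v$ can be approximated arbitrarily well by positive powers of $G_v$ with exponent in any prescribed residue class modulo $h$. Replace the $j$th rotation by a block of 1's that approximates it within $\varepsilon2^{-j}$. Before an edge move, choose the residue so that the last register holds the required edge. Replace edge moves by 2 and commits by 3.

The resulting schedule is fair. All operators are contractions, so its vector stays within $\varepsilon$ of the vector of the run. $\Box$

\subsection{Three Processes}

\begin{theorem}\label{thm:three}
For every $m\ge3$, fair termination of programs with $m$ processes is $\Sigma^0_2$-complete. It remains so for unitary programs of one fixed dimension, with rational entries and a pure input, under the promise that $q(\rho)\in\{0,1\}$.
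\end{theorem}

\textit{Proof:} Membership is Lemma~\ref{lem:upper}. Adding copies of a process does not change $q$, so we take $m=3$. Given $a$, we build a rotation machine with a commit operator. Its fair runs all have value 0 if $W_a$ is finite, and their values have supremum 1 if $W_a$ is infinite. Its size will not depend on $a$, so (F1) and Lemma~\ref{lem:compile} give the theorem.

\emph{Construction.} Write $z=(n,y_1,\dots,y_r)\in\N^{r+1}$, with coordinates numbered $0,\dots,r$. Let $\mon(z)\in\R^D$ list the monomials in $z$ of degree at most $\deg p+1$. Then $\mon(0)$ is a standard basis vector. There are integer matrices $L_0,\dots,L_r$ and $L$ with
$$L_i\mon(z)=\mon(z+e_i),\qquad L\mon(z)=\bigl(n,\ 1,\ n\,p(a,z)\bigr)^T .$$
Let $\ell$ be the first row of $L$. Choose a rational $\lambda>0$ such that all $\lambda L_i$ and $\lambda L$ are contractions. Let $K_i$ and $K$ be the matrices that Lemma~\ref{lem:dilate} associates with them.

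The vector of the machine is $x=(w,u,g,b,c)$. It consists of a work register $w\in\R^D$, a pool $u\in\R$, garbage $g\in\R^{4D}$, a bank $b\in\R$ and an inbox $c\in\R$. Define the contractions
\begin{align*}
\mathrm{Load}\;x&=(u\,\mon(0),\ 0,\ g,\ b,\ c),\\
\mathrm{Inc}_i\;x&=(\lambda L_iw,\ u,\ K_iw,\ b,\ c),\\
\mathrm{Out}\;x&=(0,\ u,\ Kw,\ b,\ \lambda\ell w),\\
C\,x&=(0,\ b,\ 0,\ 0,\ 0).
\end{align*}
There is one vertex for each plane $(u,g_j)$ and one for the plane $(b,c)$. Every ordered pair of vertices is joined by one edge for each of the operators $I$, Load, $\mathrm{Inc}_i$ and Out. The initial vertex is arbitrary, and $x_0=(0,1,0,0,0)$.

\emph{Suppose $W_a$ is finite.} Choose $N\ge1$ with $W_a\subseteq[0,N]$, and put $\delta=N^{-2}$. Distinguishing the cases $p(a,z)=0$ and $p(a,z)\ne0$, we get
\begin{equation}\label{eq:gap}
1+n^2p(a,z)^2\ge\delta n^2\qquad\text{for all }z\in\N^{r+1}.
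\end{equation}
In every run, the work register always has the form $w=\kappa\,\mon(z)$ with $\kappa\in\R$ and $z\in\N^{r+1}$. Consider
$$F(x)=\|x\|^2+\delta(b^2+c^2).$$
Rotations preserve $F$, and $I$, Load and $\mathrm{Inc}_i$ do not increase it. The operator Out lowers $\|x\|^2$ by at least $\lambda^2\kappa^2(1+n^2p(a,z)^2)$, and raises $b^2+c^2$ by at most $\lambda^2\kappa^2n^2$. By Eq.~(\ref{eq:gap}) it does not increase $F$ either. Finally,
$$F(Cx)=b^2\le F(x)/(1+\delta).$$
Hence $F$ tends to 0 along every fair run, and the value is 0.

\emph{Suppose $W_a$ is infinite.} Using identity edges and suitable rotations, a run can at any time make $g=0$ and $c=0$, while preserving $w$, $u^2+\|g\|^2$ and $b^2+c^2$. Call this \emph{tidying}.

Fix $z=(n,y)$ with $p(a,z)=0$ and $n\ge2$, and let $|z|$ be the sum of its coordinates. A \emph{trial} applies Load, then $|z|$ increments leading from $\mon(0)$ to $\mon(z)$, and then Out, tidying after each operator. It takes $(0,u,0,b,0)$ to $(0,u',0,b',0)$, and norm is lost only at Out. With $\eta=\lambda^{2|z|+2}>0$,
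$$b'^2=b^2+\eta n^2u^2,\qquad u'^2=\bigl(1-\eta(n^2+1)\bigr)u^2 .$$
If trials are repeated from $u\,x_0$, the square of the bank tends to $u^2n^2/(n^2+1)$. After finitely many trials it is at least $(1-n^{-2})u^2$. A commit then produces a multiple of $x_0$ with at least this squared norm.

Given $\varepsilon>0$, do this in turn for elements $n_1,n_2,\dots$ of $W_a$ with $\sum_jn_j^{-2}\le\varepsilon$. The run is fair and has value at least $1-\varepsilon$. $\Box$

\subsection{Two Processes}

With two processes, fairness can no longer force a separate commit operation. We instead use the conservation of norm to enforce inequalities.

Take a Turing machine with tape alphabet $\{0,\dots,k-1\}$, and put $\phi_a(t)=(t+3a)/(3k)$. These maps send $[-1,1]$ onto pairwise disjoint subintervals of $[-1,1]$. Form a graph whose nodes are the pairs $(v,a)$ of a control state and a scanned symbol. If at $(v,a)$ the machine writes $a'$, enters $v'$ and moves right, draw for every symbol $a''$ an arc to $(v',a'')$ with label $(\phi_{a'},\phi_{a''}^{-1})$. For a move to the left use the label $(\phi_{a''}^{-1},\phi_{a'})$. An \emph{orbit} is a path in this graph together with points $(t_1,t_2)\in[-1,1]^2$ along it, each obtained from the previous one by applying the label coordinatewise.

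\begin{lemma}\label{lem:orbit}
If the Turing machine is not mortal, there is an infinite orbit. If it is mortal, the lengths of orbits are bounded.
\end{lemma}

\textit{Proof:} Encode a half-tape $a_1a_2\cdots$, read away from the head, by $\sum_i3a_i(3k)^{-i}\in[0,1]$. Then $\phi_a$ pushes the symbol $a$ and $\phi_a^{-1}$ pops it. So an infinite computation gives an infinite orbit.

Conversely, take an orbit with $n$ arcs. In each coordinate, match pops with earlier pushes as on a stack. We claim that a pop of $a''$ matched with a push of $a'$ has $a''=a'$. By induction on their distance, the operations between them cancel. The value before the pop therefore lies in both $\phi_{a'}[-1,1]$ and $\phi_{a''}[-1,1]$, which proves the claim. Writing the unmatched pops on the initial tape now gives a configuration that runs for $n$ steps. By K\"onig's lemma, a mortal machine has a uniform bound on its running time. $\Box$

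\begin{theorem}\label{thm:two}
Fair termination of programs with two processes is $\Sigma^0_1$-complete. It remains so for unitary programs with rational entries and a pure input, under the promise that $q(\rho)\in\{0,1\}$.
\end{theorem}

\textit{Proof:} Membership is Lemma~\ref{lem:upper}. For hardness we use (F2) and Lemma~\ref{lem:compile}, with a rotation machine that has no commit operator.

\emph{Construction.} The vector is $(z_0,z_1,z_2,c)\in\R^2\times\R^2\times\R^2\times\R$, and $z_i'$ denotes the first coordinate of $z_i$. Every vertex rotates $z_0$. For $i=1,2$ and an affine map $\phi(t)=\lambda t+\mu$, we use three operators:
\begin{itemize}
\item Check is the orthogonal projection onto the subspace $z_0=(c,0)$;
\item $\mathrm{Swap}_i$ exchanges $z_0$ and $z_i$;
\item $\mathrm{Upd}_i(\phi)$ is the orthogonal projection onto the subspace $z_0'=\lambda z_i'+\mu c$, followed by $\mathrm{Swap}_i$.
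\end{itemize}
In the graph above, replace each arc with label $(\phi,\chi)$ by a fresh path of five edges, carrying
$$\mathrm{Check},\quad\mathrm{Upd}_1(\phi),\quad\mathrm{Check},\quad\mathrm{Upd}_2(\chi),\quad\mathrm{Check}.$$
Add two vertices $v_0,v_1$, an edge $\mathrm{Swap}_1$ from $v_0$ to $v_1$, and an edge $\mathrm{Swap}_2$ from $v_1$ to every node. The initial vector has $z_0=z_1=z_2=(1/2,0)$ and $c=1/2$.

\emph{Suppose there is an infinite orbit.} A run can follow it while keeping $\|z_0\|=\|z_1\|=\|z_2\|=c$ and storing $t_i$ as $z_i'/c$. Before each Check it rotates $z_0$ to $(c,0)$. Before each other edge it rotates $z_0$ so that $z_0'/c$ is the next value to be stored, which is possible because that value lies in $[-1,1]$. Every projection then acts as the identity, so this fair run has value 1.

\emph{Suppose there is no orbit with $n$ arcs}, where $n\ge1$. Assume that a nonzero vector keeps its norm along the $5n$ edges of $n$ consecutive arcs, with arbitrary rotations in between. Then every projection acts on it as the identity, and $c$ is constant.

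Each update lies between two checks. Thus both the vector swapped into $z_i$ and the vector swapped out of it have length $|c|$. The first arc updates both $z_1$ and $z_2$, so $\|z_0\|=\|z_1\|=\|z_2\|=|c|$ throughout. In particular $c\ne0$, and the points $(z_1'/c,z_2'/c)$ form an orbit with $n$ arcs. This is a contradiction.

So every such product of operators has norm below 1. There are finitely many paths, and the angles range over a compact set. The norms are therefore bounded by one constant $\gamma<1$, and every fair run has value 0. By Lemma~\ref{lem:orbit}, $q(\rho)=0$ if the Turing machine is mortal, and $q(\rho)=1$ otherwise. $\Box$

In both theorems, the state of a program that is still running is pure and is determined by the past choices of the scheduler. Showing the scheduler the state therefore changes nothing. Randomization changes nothing either, because a randomized fair scheduler is then a distribution over fair schedules.

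\section{Quantum Schedulers}\label{QS}

The schedulers of~\cite{HSP83} have access to everything that is correlated with the program state, and may use it in any classical way. We now give the scheduler the corresponding quantum ability. The programs in this section are arbitrary.

\subsection{Basic Definitions}

A quantum scheduler holds a purification of the program state. It may run the processes in superposition, with idling as one more alternative. Such a \emph{silent} step leaves no record of which process ran, so it cannot count towards fairness. The scheduler may instead \emph{announce} a process $k$ and run it. A public log receives the letter $k$ for an announced step and the letter 0 for a silent one.

\begin{definition}\label{def:qs}
A quantum scheduler for an input $\rho$ assigns to each log $h\in\{0,\dots,m\}^*$ states $\rho_h$, $\alpha_{h,0},\dots,\alpha_{h,m}$ and $\beta_{h,1},\dots,\beta_{h,m}$, such that $\rho_h=\rho$ for the empty log and
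\begin{gather*}
\rho_h=\sum_{k=0}^m\alpha_{h,k}+\sum_{k=1}^m\beta_{h,k},\\
\rho_{h0}=\sum_{k=0}^m\T_k(\alpha_{h,k}),\qquad\rho_{hk}=\T_k(\beta_{h,k})\quad(1\le k\le m).
\end{gather*}
\end{definition}

The definition has the following operational meaning (compare~\cite{BSS03,Yo22}). The scheduler applies an isometry to its memory, preparing a control register with one basis vector for each of the $2m+1$ alternatives. The log letter is measured, which leaves the silent alternatives coherent. The selected step is performed under the control of the register. The register and the environment of the process are then returned to the scheduler. Tracing out the memory gives the equations above.

Conversely, suppose $\rho_h=\sum_i\pi_i$, and let $\ket{\Pi_i}$ purify $\pi_i$. Then $\sum_i\ket{\Pi_i}\ket{i}$ purifies $\rho_h$, so an isometry on the memory produces it from the current purification. Every family in Definition~\ref{def:qs} is therefore realizable.

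Since $\tr\rho_h\ge\sum_{a=0}^m\tr\rho_{ha}$, there is a measure on finite and infinite logs that gives mass $\tr\rho_h$ to the logs beginning with $h$. A finite log means that the program has terminated.

\begin{definition}
A quantum scheduler is fair if almost every infinite log contains each of $1,\dots,m$ infinitely often. We write $\hat q(\rho)$ for the supremum, over fair quantum schedulers, of the mass of the infinite logs.
\end{definition}

An ordinary schedule is a quantum scheduler that announces every step, so $q\le\hat q$. Fair schedulers can be scaled and added term by term, and every input has one. Hence $\hat q$ is positively homogeneous and monotone, and
\begin{equation}\label{eq:super}
\hat q\Bigl(\sum_i\sigma_i\Bigr)\ge\sum_i\hat q(\sigma_i)
\end{equation}
for countable families of finite total trace. The part of a fair scheduler below a log $h$ is a fair scheduler for $\rho_h$.

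Write $\sigma\leadsto\tau$ if finitely many silent steps can turn $\sigma$ into a state $\sigma'\ge\tau$. This implies $\hat q(\sigma)\ge\hat q(\tau)$. The relation is preserved by positive scaling. It is also preserved by adding the same state to both sides, since the added part can idle. In particular it is transitive.

\subsection{Potentials and Catalysts}

Let $X$ be invariant. For a Hermitian $N$ on $X$, let $\T_k^*(N)$ be the Hermitian operator on $X$ with $\tr(\T_k^*(N)\sigma)=\tr(N\T_k(\sigma))$ for all states $\sigma$ on $X$.

\begin{definition}
The cone of potentials on $X$ is
$$\Pot(X)=\{N\ge0\text{ on }X:\ \T_k^*(N)\le N\text{ for }k=1,\dots,m\}.$$
For states on $X$, write $\tau\preceq_X\sigma$ if $\tr(N\tau)\le\tr(N\sigma)$ for all $N\in\Pot(X)$.
\end{definition}

The relation $\preceq_X$ is a closed preorder that is compatible with sums, and $\T_k(\sigma)\preceq_X\sigma$. Since $I_X\in\Pot(X)$, the relation $\tau\preceq_X\sigma$ implies $\tr\tau\le\tr\sigma$. The next two lemmas show that $\preceq_X$ describes what a scheduler can do, up to an arbitrarily small resource.

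\begin{lemma}\label{lem:stop}
Let $\rho_h$ be on $X$. Let $G$ be a set of proper extensions of $h$, each ending in a nonzero letter and none a prefix of another. Then
$$\sum_{gk\in G}\beta_{g,k}\preceq_X\rho_h .$$
\end{lemma}

\textit{Proof:} All states of the scheduler below $h$ are on $X$. For $N\in\Pot(X)$ and $g$ extending $h$,
$$\tr(N\rho_g)\ge\tr(N\rho_{g0})+\sum_{k=1}^m\tr(N\beta_{g,k}),\qquad\tr(N\beta_{g,k})\ge\tr(N\rho_{gk}).$$
For finite $G$ the claim follows by induction on the depth of $G$ below $h$. The general case follows by taking a limit. $\Box$

\begin{lemma}\label{lem:cat}
Let $\tau\preceq_X\sigma$, and let $\omega$ be any state with $R(\omega)=X$. Then $\sigma+\omega\leadsto\tau+\delta I_X$ for some $\delta>0$.
\end{lemma}

\textit{Proof:} Applying $\Tb$ is a silent step. By Eq.~(\ref{eq:reach}), $\omega\leadsto3\delta I_X$ for some $\delta>0$. Consider the convex cone
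$$\mathcal{K}=\Bigl\{\gamma+\sum_{k=1}^m\bigl(\pi_k-\T_k(\pi_k)\bigr):\ \gamma,\pi_1,\dots,\pi_m\text{ are states on }X\Bigr\}.$$
Its dual cone is $\Pot(X)$. By the bipolar theorem, $\sigma-\tau$ lies in the closure of $\mathcal{K}$, so it is within operator norm $\delta$ of an element of $\mathcal{K}$. Put $\sigma'=\sigma+\delta I_X$. Then $\sigma'-\tau\in\mathcal{K}$, say
$$\sigma'-\tau=\gamma+\sum_k\bigl(\pi_k-\T_k(\pi_k)\bigr).$$

We now use $\pi=\sum_k\pi_k$ as a catalyst, following~\cite{BY23,Yo22}. One silent step that idles on $\sigma'$ and runs process $k$ on $\pi_k$ turns $\sigma'+\pi$ into $\tau+\gamma+\pi$. Hence $(\sigma'+\pi)/n\leadsto(\tau+\pi)/n$. Using this $n$ times, each time on a fresh portion $\sigma'/n$, gives
$$\sigma'+\pi/n\leadsto\tau+\pi/n .$$
Choose $n$ with $\pi/n\le\delta I_X$. Then
$$\sigma+\omega\leadsto\sigma+3\delta I_X\ge\sigma'+\pi/n+\delta I_X\leadsto\tau+\delta I_X.\ \Box$$

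\subsection{Termination Probability}

An announcement can destroy the supply of catalysts, and we have to keep track of this. For an invariant subspace $X$, put
$$\Phi_k(X)=R(\T_k(I_X)).$$
This is an invariant subspace of $X$. If $\rho_h$ is on $X$, then $\rho_{hk}$ is on $\Phi_k(X)$.

\begin{definition}\label{def:val}
An invariant subspace $X$ is stable if $\Phi_k(X)=X$ for all $k$. A fair cycle on $X$ is a tuple $\zeta=(\zeta_1,\dots,\zeta_m)$ of states on $X$ with $\zeta_{k+1}\preceq_X\T_k(\zeta_k)$ for all $k$, where $\zeta_{m+1}=\zeta_1$.

For a state $\sigma$ on $X$, define $\val_X(\sigma)$ by recursion on $\dim X$. If $X$ is stable, put
$$\val_X(\sigma)=\sup\{\tr\zeta_1:\ \zeta\text{ is a fair cycle on }X,\ \zeta_1\preceq_X\sigma\}.$$
Otherwise let $J=\{k:\Phi_k(X)\ne X\}$ and put
$$\val_X(\sigma)=\sup\Bigl\{\sum_{k\in J}\val_{\Phi_k(X)}(\T_k(\zeta_k)):\ \zeta_k\text{ are states on }X,\ \sum_{k\in J}\zeta_k\preceq_X\sigma\Bigr\}.$$
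\end{definition}

All members of a fair cycle have the same trace, since the trace cannot increase along the cycle.

\begin{lemma}\label{lem:val}
If $X$ is invariant, $\sigma$ is on $X$ and $R(\omega)=X$, then
$$\hat q(\sigma)\le\val_X(\sigma)\le\hat q(\sigma+\omega).$$
\end{lemma}

\textit{Proof:} We use induction on $\dim X$ and write $\preceq$ for $\preceq_X$. For the first inequality, fix a fair scheduler for $\sigma$ whose infinite logs have mass $p$.

\emph{$X$ stable, first inequality.} Let $k(1)k(2)\cdots$ be the periodic word $12\cdots m\,12\cdots m\cdots$. Let $G_c$ be the set of logs that contain $k(1)\cdots k(c)$ as a subsequence and have no proper prefix that does so. Put
$$\gamma_c=\sum_{g\,k(c)\in G_c}\beta_{g,k(c)} .$$
Lemma~\ref{lem:stop} gives $\gamma_1\preceq\sigma$. Each log in $G_{c+1}$ properly extends exactly one log in $G_c$. Applying the lemma below each log of $G_c$ and summing, we obtain
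$$\gamma_{c+1}\preceq\sum_{h\in G_c}\rho_h=\T_{k(c)}(\gamma_c)\preceq\gamma_c .$$
In particular $\gamma_c\preceq\sigma$ for all $c$. By fairness, almost every infinite log has a prefix in $G_c$, so $\tr\gamma_c\ge p$.

For $k=1,\dots,m$, the averages $\frac1n\sum_{j=0}^{n-1}\gamma_{jm+k}$ are bounded, so they converge to states $\zeta_k$ along a common subsequence. Shifting $j$ by one changes an average by $O(1/n)$. Thus $\zeta$ is a fair cycle with $\zeta_1\preceq\sigma$ and $\tr\zeta_1\ge p$.

\emph{$X$ stable, second inequality.} Let $\zeta$ be a fair cycle with $\zeta_1\preceq\sigma$. By Lemma~\ref{lem:cat}, silent steps lead from $\sigma+\omega$ to a state that is at least $\zeta_1+\delta_1I_X$, with $\delta_1>0$. Announce process 1 on the whole state. The result is at least
$$\T_1(\zeta_1)+\delta_1\T_1(I_X).$$
By stability, the second term has reachable space $X$. Since $\zeta_2\preceq\T_1(\zeta_1)$, Lemma~\ref{lem:cat} applies again and leads to a state that is at least $\zeta_2+\delta_2I_X$, with $\delta_2>0$. Announce process 2, and continue cyclically. This scheduler is fair, and the trace never falls below $\tr\zeta_1$.

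\emph{$X$ not stable, first inequality.} Let $G$ be the set of logs whose last letter, and no earlier letter, lies in $J$. For $k\in J$ put $\zeta_k=\sum_{g:\,gk\in G}\beta_{g,k}$. Then $\sum_k\zeta_k\preceq\sigma$ by Lemma~\ref{lem:stop}. Almost every infinite log has a prefix in $G$. By Eq.~(\ref{eq:super}) and the induction hypothesis,
$$p\le\sum_{gk\in G}\hat q(\T_k(\beta_{g,k}))\le\sum_{k\in J}\hat q(\T_k(\zeta_k))\le\sum_{k\in J}\val_{\Phi_k(X)}(\T_k(\zeta_k)).$$

\emph{$X$ not stable, second inequality.} Let $\sum_{k\in J}\zeta_k\preceq\sigma$. By Lemma~\ref{lem:cat}, $\sigma+\omega\leadsto\sum_{k\in J}(\zeta_k+\delta I_X)$ for some $\delta>0$. Announce process $k$ on the $k$th summand, and include any excess in one of the summands. The state $\T_k(I_X)$ has reachable space $\Phi_k(X)$, so the induction hypothesis gives
$$\hat q(\sigma+\omega)\ge\sum_{k\in J}\hat q\bigl(\T_k(\zeta_k)+\delta\T_k(I_X)\bigr)\ge\sum_{k\in J}\val_{\Phi_k(X)}(\T_k(\zeta_k)).\ \Box$$

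\begin{theorem}\label{thm:value}
For every program and input, $\hat q(\rho)=\val_{R(\rho)}(\rho)$. If the entries lie in $\mathbb{Q}(i)$, this is an algebraic number, and it can be computed exactly.
\end{theorem}

\textit{Proof:} Lemma~\ref{lem:val} with $\omega=\varepsilon\rho$ gives
$$\hat q(\rho)\le\val_{R(\rho)}(\rho)\le(1+\varepsilon)\hat q(\rho)$$
for every $\varepsilon>0$, which proves the equality. The recursion in Definition~\ref{def:val} visits finitely many subspaces. By Eq.~(\ref{eq:reach}), each has a computable basis over $\mathbb{Q}(i)$. Unfolding the recursion defines $\val_{R(\rho)}(\rho)$ by a first-order formula over the real field with rational coefficients, and Tarski's procedure applies. $\Box$

\section{An Algorithm for Termination Checking}\label{Alg}

To decide whether $\hat q(\rho)=0$, it is enough to examine one subspace.

\subsection{A Termination Condition}

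Define the \emph{core} of the input by
$$Z=(\Phi_m\circ\cdots\circ\Phi_1)^d(R(\rho)).$$
The iterates form a decreasing chain, which is constant after at most $d$ steps. No $\Phi_k$ enlarges an invariant subspace, so each $\Phi_k$ fixes $Z$. Thus $Z$ is stable.

\begin{theorem}\label{thm:rank}
The following are equivalent:
\begin{enumerate}
\item the program terminates from $\rho$ with probability $1$ under every fair quantum scheduler;
\item every fair cycle on $Z$ is zero;
\item there are observables $N_1,\dots,N_m\ge0$ on $Z$ such that, with $N_{m+1}=N_1$ and the duals taken on $Z$,
\begin{equation}\label{eq:rank}
\T_j^*(N_k)\le N_k,\qquad\T_k^*(N_{k+1})+I_Z\le N_k\qquad(1\le j,k\le m).
\end{equation}
\end{enumerate}
\end{theorem}

\textit{Proof:} $1\Rightarrow2$. Let $\zeta$ be a nonzero fair cycle on $Z$. By Lemma~\ref{lem:val}, $\hat q(\zeta_1+I_Z)\ge\tr\zeta_1>0$. Since $Z\subseteq R(\rho)$, Eq.~(\ref{eq:reach}) gives $\rho\leadsto\delta(\zeta_1+I_Z)$ for some $\delta>0$. Hence $\hat q(\rho)>0$.

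$2\Rightarrow1$. If a log $h$ contains $(12\cdots m)^d$ as a subsequence, then $\rho_h$ is on $Z$. So $\hat q(\rho_h)\le\val_Z(\rho_h)=0$. Under a fair scheduler, almost every infinite log has one of these countably many prefixes.

$3\Rightarrow2$. Each $N_k$ lies in $\Pot(Z)$. So for a fair cycle $\zeta$,
\begin{align*}
\sum_k\tr\zeta_k&\le\sum_k\bigl(\tr(N_k\zeta_k)-\tr(N_{k+1}\T_k(\zeta_k))\bigr)\\
&\le\sum_k\bigl(\tr(N_k\zeta_k)-\tr(N_{k+1}\zeta_{k+1})\bigr)=0 .
\end{align*}

$2\Rightarrow3$. Suppose Eq.~(\ref{eq:rank}) has no solution, so that in particular $Z\ne\{0\}$. By scaling, the convex cone
$$\bigl\{(N_k-\T_k^*(N_{k+1}))_{k=1}^m:\ N_1,\dots,N_m\in\Pot(Z)\bigr\}$$
is disjoint from the open cone of tuples of positive definite operators on $Z$. A separating hyperplane gives states $\zeta_1,\dots,\zeta_m$ on $Z$, not all zero, with
$$\sum_k\bigl(\tr(N_k\zeta_k)-\tr(N_{k+1}\T_k(\zeta_k))\bigr)\le0$$
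for all $N_1,\dots,N_m\in\Pot(Z)$. Taking all of them to be zero except $N_{k+1}$ shows that $\zeta_{k+1}\preceq_Z\T_k(\zeta_k)$. Thus $\zeta$ is a nonzero fair cycle. $\Box$

The observable $N_k$ ranks the states in which process $k$ is awaited. No process increases it, and running process $k$ allows a switch to $N_{k+1}$ with a definite decrease. Since $q\le\hat q$, a solution of Eq.~(\ref{eq:rank}) also proves termination under ordinary fair schedules.

\subsection{The Algorithm}

\begin{algorithm}[h]
\caption{Checking Termination under Fair Quantum Schedulers\label{alg:check}}
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{The matrices of $\T_1,\dots,\T_m$ and a state $\rho$.}
\Output{Whether $\hat q(\rho)=0$.}
$\sigma\leftarrow\Tb^{\,d}(\rho)$\;
\For{$j\leftarrow1$ \KwTo $d$}{
\For{$k\leftarrow1$ \KwTo $m$}{
$\sigma\leftarrow\Tb^{\,d}(\T_k(\sigma))$\;}}
$Z\leftarrow\supp\sigma$\;
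\Return whether Eq.~(\ref{eq:rank}) has a positive semidefinite solution on $Z$\;
\end{algorithm}

\textit{Correctness and complexity of the algorithm:} The support of $\T_k(\sigma)$ depends only on that of $\sigma$. By Eq.~(\ref{eq:reach}), the loops of Algorithm~\ref{alg:check} therefore compute the core, and Theorem~\ref{thm:rank} gives correctness. The final $\sigma$ arises from $\rho$ by polynomially many applications of fixed matrices, so $Z$ is found in polynomial time. The last line is one semidefinite feasibility problem of polynomial size. It is expressible in the existential theory of the reals, and hence decidable in polynomial space~\cite{Ca88}. $\Box$

\subsection{Two Examples}

\emph{Probabilistic programs.} Suppose that $\rho$ is diagonal and that
$$\T_k(\sigma)=\sum_{x,y}p_k(x,y)\,\langle x|\sigma|x\rangle\,\op{y}{y}$$
for substochastic matrices $p_k$. Replacing every operator of a quantum scheduler by its diagonal part does not change the measure on logs. A diagonal scheduler is a randomized scheduler that sees the current state, and it is fair in the usual sense if its log is fair. Conversely, a classical scheduler that sees the states gives a diagonal scheduler with all steps announced, by summing over the histories of states.

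So $\hat q$ is the worst-case nontermination probability in the setting of~\cite{HSP83}. The observables in Eq.~(\ref{eq:rank}) can also be replaced by their diagonal parts. Theorem~\ref{thm:rank} then decides the problem of Hart, Sharir and Pnueli by a linear program.

\medskip
\emph{Quantum walks.} Keep the vertices and the measurement of Sec.~\ref{sub:walk}, and put
$$\ket{\varphi}=\tfrac35\ket{0}+\tfrac45\ket{1},\qquad\ket{\varphi^\perp}=\tfrac45\ket{0}-\tfrac35\ket{1}.$$
Let $U_1$ fix $\ket{0}$ and exchange $\ket{1}$ with $\ket{2}$. Let $U_2$ fix $\ket{\varphi}$ and exchange $\ket{\varphi^\perp}$ with $\ket{2}$. Take $\rho=\op{0}{0}$. Every change of process multiplies the survival probability by $9/25$, so $q(\rho)=0$.

Each of $\ket{0}$ and $\ket{\varphi}$ has reachable space $\hs$, so $\hs$ is stable. Let $N\in\Pot(\hs)$ and $A=U_1M_1$. The positive operator $N-A^\dagger NA$ has expectation 0 in $\ket{0}$, and so annihilates it. This gives $N\ket{0}=A^\dagger N\ket{0}$. The only fixed vectors of $A^\dagger$ are multiples of $\ket{0}$, so $\ket{0}$ is an eigenvector of $N$. The same holds for $\ket{\varphi}$, and the eigenvalues agree because the two vectors are not orthogonal.

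Hence $(\rho,\varphi)$ is a fair cycle, and $\hat q(\rho)=1$ by Theorem~\ref{thm:value}. A quantum scheduler moves between the two states with arbitrarily small loss, much as in interaction-free measurement~\cite{KWH95}.

\section{Conclusion}\label{Con}

We have determined the exact degree of unsolvability of fair termination for each number $m\ge2$ of processes. The decision procedure of~\cite{LYY14} cannot be extended to fair schedules, even for two unitary processes. The theorem of Hart, Sharir and Pnueli nevertheless has a quantum form, once the scheduler is as quantum as the program. Three facts underlie these results:
\begin{itemize}
\item Fair nontermination is witnessed by approximate recurrence, and exact recurrence may be impossible.
\item Unbounded waiting gives a classical scheduler a continuous choice of rotations, which suffices to run nonlinear computations inside a unitary program.
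\item The strategies of a quantum scheduler form a convex set. Catalysts make the resulting semidefinite relaxation exact, for as long as the announced steps regenerate them.
\end{itemize}

Some restricted cases for ordinary schedules are not covered here. Our lower bounds use termination measurements of large rank, so they leave open quantum walks with a single absorbing vertex. They also use tests that cannot be undone, and we do not know whether fair termination is decidable when the set of unitary processes is closed under inversion.

\end{document}
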